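\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Vfam}{\mathcal{V}}
\newcommand{\Ffam}{\mathcal{F}}
\newcommand{\true}{\mathrm{true}}
\newcommand{\false}{\mathrm{false}}

\title{A short proof of the approximation bound for\\ prize-collecting network activation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the prize-collecting network activation problem, weights placed on the nodes of a graph switch on its edges, and one pays for the weights and for each connectivity demand left unmet. Fukunaga reduced this problem to covering uncrossable biset families, and approximated the latter within $O(\gamma'\log(\gamma' d))$, where $d$ is the number of demands and $\gamma'\geq 1$ bounds the size of the boundaries of the bisets. We give a short, self-contained proof of his theorem. It uses shortest paths, a charging argument and a local-ratio step, and needs no linear program. The factor improves to $O(\gamma'\log d)$, and the algorithm is combinatorial, which answers a question left open in his paper.
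\end{abstract}

\section{Introduction}

\subsection{Problem}

Let $G=(V,E)$ be an undirected graph, and let $W$ be an explicitly listed finite set of non-negative numbers with $0\in W$. Every edge $\{u,v\}$ has an \emph{activation function} $\psi^{uv}\colon W\times W\to\{\true,\false\}$, where $\psi^{uv}(j,j')=\psi^{vu}(j',j)$. These functions are monotone: raising an argument never turns $\true$ into $\false$. A weight function $w\colon V\to W$ \emph{activates} the set $E_w$ of edges $\{u,v\}$ with $\psi^{uv}(w(u),w(v))=\true$. Its total weight is written $w(V)$.

The input of the \emph{prize-collecting network activation problem} (PCNAP) also has demand pairs $\{s_i,t_i\}$ for $i\in[d]=\{1,\ldots,d\}$, whose nodes are the \emph{terminals}. Pair $i$ has a requirement $r_i\leq k$ and a penalty $\pi_i\geq 0$. It is \emph{satisfied} by $w$ if $(V,E_w)$ has $r_i$ disjoint paths from $s_i$ to $t_i$. For \emph{edge-connectivity} the paths may share no edge, and for \emph{element-connectivity} they may share neither an edge nor a non-terminal node. We wish to minimize $w(V)+\pi(w)$, where $\pi(w)$ is the total penalty of the unsatisfied pairs.

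\subsection{Related work}

Klein and Ravi~\cite{KR} approximated the node-weighted Steiner tree problem by repeatedly buying a \emph{spider}, a collection of shortest paths from several terminals to one node, of least cost per terminal. Guha, Moss, Naor and Schieber~\cite{GMNS} compared this algorithm with a linear programming (LP) relaxation. Bateni, Hajiaghayi and Liaghat~\cite{BHL} treated the prize-collecting node-weighted Steiner forest problem by growing disks of equal radius around terminals.

Nutov extended spiders to uncrossable families of sets~\cite{N10} and bisets~\cite{N12}, and applied them~\cite{N13} to the network activation problem of Panigrahi~\cite{P}. Chekuri, Ene and Vakilian~\cite{CEV,V} handled penalties together with higher connectivity in node-weighted graphs.

Fukunaga~\cite{F} showed that buying a spider need not reduce the number of minimal bisets, contrary to a claim in~\cite{N12}. For the node-weighted case, see also Nutov's erratum~\cite{N18}. Fukunaga's main theorem~\cite[Theorem~4]{F} is an $O(\gamma'\log(\gamma' d))$-approximation for the prize-collecting biset covering problem defined in Section~\ref{sec.biset}, and his bounds for the PCNAP are derived from it. Here $\gamma'=\max\{\gamma,1\}$, and $\gamma$ is the largest size of a boundary. His proof rounds a lifted LP, compares it with a second LP over laminar families, builds spiders by a primal-dual algorithm with a deletion phase, and measures progress by a potential function. We know of no other proof of the theorem.

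\subsection{Our results}

We prove Fukunaga's theorem with a slightly better factor. Let $H(n)=1+1/2+\cdots+1/n$. For the prize-collecting biset covering problem, we compute a weight function $w$ such that
\[
 w(V)+\pi(w)\leq 8(\gamma+1)H(2d)\,w^*(V)+2\pi(w^*)
\]
for every weight function $w^*$. Table~\ref{table.results} lists the resulting factors. The proof has three ingredients, which we describe together with their origins.

\begin{table}[ht]
\centering
\caption{Approximation factors, where $k'=\min\{k,|V|\}$}
\label{table.results}
\begin{tabular}{lll}
\toprule
 & Fukunaga~\cite{F} & this paper\\
\midrule
prize-collecting biset covering & $O(\gamma'\log(\gamma' d))$ & $8(\gamma+1)H(2d)$\\
edge-connectivity PCNAP & $O(k\log d)$ & $8kH(2d)$\\
element-connectivity PCNAP & $O(kk'\log(k'd))$ & $8kk'H(2d)$\\
\bottomrule
\end{tabular}
\end{table}

\subsubsection*{Shortest paths for computing spiders}

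A family closed under union and intersection is described by implications between its elements~\cite{B}. We treat these implications as steps of a path. The legs of a spider are then ordinary shortest paths, which need not be disjoint and are never pruned. The cost of the best spider is bounded by considering a ball of random radius. This adapts the dual arguments of~\cite{GMNS,BHL} to bisets, and replaces the second LP and the primal-dual algorithm of~\cite{F}. From~\cite{F} we keep the use of two copies of each pair of a node and a weight.

\subsubsection*{Charging argument}

Fukunaga observed that when the feet of a spider do not merge, they come to share its head as a boundary node. We use this observation without a potential function. The cost of a spider with several feet is charged to all of them except the one that survives longest. Apart from one last charge, every charge to a foot then accounts for a different node of its final boundary.

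\subsubsection*{Local ratio on penalties}

The random ball yields a probability distribution on the demand pairs. Any solution either has weight comparable to ours or fails a random pair with probability above $1/2$. We therefore lower the penalties in proportion to this distribution, drop a pair whose penalty reaches zero, and start again. This replaces the lifted LP. The step is an instance of the local-ratio technique~\cite{BBFR}, which Gutner~\cite{G} applied to prize-collecting Steiner problems. Rerunning an algorithm on fewer pairs and keeping the best outcome also appears in Ahmadi et al.~\cite{AGHJM}.

\subsection{Roadmap}

Section~\ref{sec.preliminaries} defines the covering problem and proves the standard facts we need. Sections~\ref{sec.spider} and~\ref{sec.charging} give the first two ingredients. Section~\ref{sec.algorithm} gives the third, which completes the proof of the main theorem, and then derives the bounds for the PCNAP. Section~\ref{sec.conclusion} concludes.

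\section{Preliminaries}\label{sec.preliminaries}

\subsection{Reduction to the augmentation problem}

This subsection is used only for Corollary~\ref{cor.pcnap}. In the \emph{prize-collecting augmentation problem} with target $\kappa$, an additional edge set $E_0$ is available for free, and every demand pair has connectivity at least $\kappa-1$ in $(V,E_0)$. A pair counts as satisfied if its connectivity in $(V,E_0\cup E_w)$ is at least $\kappa$.

\begin{theorem}[\cite{F}]\label{thm.augmentation}
An $\alpha$-approximation for the prize-collecting augmentation problem yields an $\alpha k$-approximation for the PCNAP.
\end{theorem}
\begin{proof}
Start with $w=0$ and run stages $\kappa=1,\ldots,k$. Stage $\kappa$ solves the augmentation instance with free edges $E_0=E_w$, candidate edges $E\setminus E_0$, and those pairs that have $r_i\geq\kappa$ and connectivity at least $\kappa-1$ in $(V,E_0)$. Element-connectivity always refers to the original terminals. We then replace $w$ by the pointwise maximum of $w$ and the solution found.

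An optimal PCNAP solution has no larger value in the instance of any stage, so the values of the $k$ solutions total at most $\alpha k$ times the optimum. This total accounts for the final weight. It also accounts for the penalty of each unsatisfied pair, which is paid in the first stage $\kappa$ that leaves its connectivity below $\kappa$.
\end{proof}

\subsection{Biset covering problem}\label{sec.biset}

A \emph{biset} $\hat X=(X,X^+)$ consists of an \emph{inner part} $X$ and an \emph{outer part} $X^+$ with $X\subseteq X^+\subseteq V$. Its \emph{boundary} is $\Gamma(\hat X)=X^+\setminus X$. Inclusion, union and intersection are taken in each part, and $\hat X\setminus\hat Y=(X\setminus Y^+,X^+\setminus Y)$. Two bisets are \emph{strongly disjoint} if $X\cap Y^+=X^+\cap Y=\emptyset$. A family is \emph{uncrossable} if, together with any members $\hat X$ and $\hat Y$, it contains both $\hat X\cap\hat Y$ and $\hat X\cup\hat Y$, or both $\hat X\setminus\hat Y$ and $\hat Y\setminus\hat X$.

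A pair of nodes \emph{covers} $\hat X$ if one of them is in $X$ and the other is outside $X^+$. For a demand pair, we say instead that $\hat X$ \emph{separates} it. A weight function $w$ covers $\hat X$ if some edge of $E_w$ does, and it covers a family if it covers every member. For a family $\Ffam$ and a set $J$ of node pairs, $\Ffam_J$ consists of the members of $\Ffam$ covered by no pair in $J$.

In the \emph{prize-collecting biset covering problem}, a biset family $\Vfam$ takes the place of the requirements $r_i$. Let $\Vfam_i$ consist of the members of $\Vfam$ that separate $\{s_i,t_i\}$. Pair $i$ is satisfied by $w$ if $w$ covers $\Vfam_i$, and the objective is again $w(V)+\pi(w)$. We write $\gamma=\max_{\hat X\in\Vfam}|\Gamma(\hat X)|$. As in~\cite{F}, we assume throughout that
\[
 \Vfam^D=\bigcup_{i\in D}\Vfam_i \quad\text{is uncrossable for every } D\subseteq[d].
\]

The minimal members of a family are its \emph{min-cores}. A \emph{core of} a min-core $\hat C$ is a member that includes $\hat C$ and no other min-core. Since every member includes some min-core, a member included in a core of $\hat C$ is itself a core of $\hat C$. The next lemma is standard; see~\cite{N12}.

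\begin{lemma}\label{lem.basic}
Let $\Ffam$ be an uncrossable family whose members have non-empty inner parts, and let $\hat C$ be a min-core of $\Ffam$.
\begin{enumerate}
\item[\rm (i)] $\Ffam_J$ is uncrossable for every set $J$ of node pairs.
\item[\rm (ii)] Every $\hat X\in\Ffam$ includes $\hat C$ or is strongly disjoint from it. In particular, distinct min-cores are strongly disjoint.
\item[\rm (iii)] If $\hat X$ is a core of $\hat C$ and $\hat C\subseteq\hat Y\in\Ffam$, then $\hat X\cap\hat Y$ is a core of $\hat C$. If $\hat Y$ is also a core of $\hat C$, then so is $\hat X\cup\hat Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A pair that covers the intersection, the union or a difference of two bisets covers one of the two.

(ii) One of $\hat C\cap\hat X$ and $\hat C\setminus\hat X$ is in $\Ffam$, and it equals $\hat C$ by minimality.

(iii) The biset $\hat X\setminus\hat Y$ is included in $\hat X$ but does not include $\hat C$, so it is not in $\Ffam$. Hence $\hat X\cap\hat Y$ and $\hat X\cup\hat Y$ are in $\Ffam$. The former is included in $\hat X$, so it is a core of $\hat C$. If $\hat Y$ is a core of $\hat C$, then by (ii) every other min-core is strongly disjoint from $\hat X$ and $\hat Y$, and so is not included in their union.
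\end{proof}

Since $\Vfam$ may be exponentially large, an algorithm needs some access to it. It is assumed in~\cite[Section~3]{F} that minimal members of \emph{ring-families}, that is, families closed under union and intersection, can be computed. We use this assumption in the following form. Given $i\in[d]$, $a\in\{s_i,t_i\}$ and a set $J$ of node pairs, one can find in polynomial time the minimal member of $\{\hat X\in(\Vfam_i)_J\colon a\in X\}$, or learn that there is none. This is a ring-family because $(\Vfam_i)_J$ is uncrossable and a difference of two such bisets does not separate $\{s_i,t_i\}$. The min-cores of $(\Vfam^D)_J$ are the minimal bisets among the answers for $i\in D$. Thus there are at most $2d$ of them, and they can be computed.

\section{Shortest paths for computing spiders}\label{sec.spider}

In this section, $\Ffam$ is a non-empty family of the form $(\Vfam^D)_J$, and $m$ is the number of its min-cores.

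Let $\hat C$ be a min-core and let $v\notin C^+$. We call $v$ an \emph{exit} of $\hat C$ if no core of $\hat C$ has $v$ in its outer part. Otherwise, Lemma~\ref{lem.basic}(iii) shows that there is a smallest such core $\hat K_C(v)$, and moreover that
\begin{equation}\label{eq.implication}
 \hat C\subseteq\hat Y\in\Ffam \ \text{ and }\ v\in Y^+
 \quad\Longrightarrow\quad \hat K_C(v)\subseteq\hat Y.
\end{equation}
To compute it, pick $u\in C$ and add the pair $\{u,v\}$ to $J$. The cores of $\hat C$ that stay uncovered are those with $v$ in their outer part. So $\hat K_C(v)$ is the only min-core of the resulting family that is a core of $\hat C$ in $\Ffam$, and if there is none, then $v$ is an exit.

For each $v\in V$ and $j\in W$, we introduce an \emph{inner state} $(v,j)$ and an \emph{outer state} $(v,j)^+$. If $\sigma$ is either of them, its cost is $c(\sigma)=j$, and $w$ \emph{pays for} $\sigma$ if $w(v)\geq j$. A biset $\hat Y$ \emph{contains} $(v,j)$ if $v\in Y$, and contains $(v,j)^+$ if $v\in Y^+$.

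A \emph{leg} of $\hat C$ is a sequence of states that starts at an inner state contained in $\hat C$ and takes zero or more steps of the following kinds:
\begin{enumerate}
\item[(a)] from $(u,j)$ to $(v,j')^+$, where $\{u,v\}\in E$, $\psi^{uv}(j,j')=\true$ and $v\notin C^+$;
\item[(b)] from $(v,j')^+$, where $v$ is not an exit of $\hat C$, to any inner state contained in $\hat K_C(v)$.
\end{enumerate}

\begin{lemma}\label{lem.leg}
Suppose that $w$ pays for all states of a leg of $\hat C$. If $\hat C\subseteq\hat Y\in\Ffam$ and $w$ does not cover $\hat Y$, then $\hat Y$ contains all states of the leg.
\end{lemma}
\begin{proof}
The biset $\hat Y$ contains the first state. In a step~(a), the edge $\{u,v\}$ is activated and does not cover $\hat Y$, so $u\in Y$ implies $v\in Y^+$. For a step~(b), apply~\eqref{eq.implication}.
\end{proof}

The \emph{length} of a leg is the total cost of its states other than the last. Let $\rho_C(\sigma)$ be the least length of a leg of $\hat C$ ending at $\sigma$, or $\infty$ if there is none. This is a shortest-path distance in a digraph on the $2|V||W|$ states.

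A \emph{spider} consists of a state $\sigma$, its \emph{head}, and a non-empty set $T$ of min-cores, its \emph{feet}, each with a shortest leg ending at $\sigma$. If there is only one foot, the head must be an outer state of an exit of that foot. The \emph{cost} of the spider is $c(\sigma)+\sum_{\hat C\in T}\rho_C(\sigma)$, and its \emph{density} is its cost divided by $|T|$. To find a spider of minimum density, try all spiders with one foot and, for every $\sigma$ and $f\geq 2$, the $f$ min-cores nearest to $\sigma$.

For a probability distribution $\mu$ on bisets, let $\mu(w^*)$ denote the probability that $w^*$ covers a biset drawn from $\mu$.

\begin{lemma}\label{lem.ball}
Let $\tau>0$, and suppose that no spider has density less than $\tau$. Then one can compute in polynomial time a distribution $\mu$ on $\Ffam$ such that every $w^*\colon V\to W$ satisfies
\[
 m\tau\cdot\mu(w^*)\leq 2w^*(V).
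\]
\end{lemma}
\begin{proof}
For a min-core $\hat C$ and a radius $\theta\in[0,\tau)$, let the \emph{ball} $\hat B_C(\theta)$ be the union of $\hat C$ and all $\hat K_C(v)$ such that $\rho_C((v,j)^+)+j\leq\theta$ for some $j$. No such $v$ is an exit, as that would give a spider with one foot and density less than $\tau$. By Lemma~\ref{lem.basic}(iii), the ball belongs to $\Ffam$. Let $\mu$ be the distribution of $\hat B_C(\theta)$ when $\hat C$ and $\theta$ are independent and uniform. Each ball changes at most $|V|$ times as $\theta$ grows, so $\mu$ can be listed explicitly.

For a state $\sigma$, consider the interval
\[
 I_C(\sigma)=\{\theta\in[0,\tau)\colon \rho_C(\sigma)\leq\theta<\rho_C(\sigma)+c(\sigma)\}.
\]
We claim that the lengths of these intervals satisfy
\begin{equation}\label{eq.packing}
 \sum_{\hat C}|I_C(\sigma)|\leq c(\sigma).
\end{equation}
Only the min-cores in $T=\{\hat C\colon\rho_C(\sigma)<\tau\}$ contribute, so this is clear if $|T|\leq 1$. Otherwise $\sigma$ and $T$ form a spider. Its density is at least $\tau$, which means that $\sum_{\hat C\in T}(\tau-\rho_C(\sigma))\leq c(\sigma)$, and~\eqref{eq.packing} follows.

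Now suppose that $w^*$ covers $\hat B=\hat B_C(\theta)$ by an edge $\{u,v\}$ with $u\in B$ and $v\notin B^+$. Put $\sigma=(u,w^*(u))$ and $\sigma'=(v,w^*(v))^+$. Then
\[
 \rho_C(\sigma)\leq\theta,\qquad
 \rho_C(\sigma')\leq\rho_C(\sigma)+c(\sigma),\qquad
 \theta<\rho_C(\sigma')+c(\sigma').
\]
The first inequality holds because $u$ is in $C$, or is reached by a step~(b) from one of the outer states defining the ball. The second holds by a step~(a), and the third because $v\notin B^+$. Hence $\theta\in I_C(\sigma)\cup I_C(\sigma')$.

So whenever $w^*$ covers the random ball, $\theta\in I_C(\sigma)$ holds for one of the $2|V|$ states $\sigma$ of the form $(v,w^*(v))$ or $(v,w^*(v))^+$. For a fixed $\sigma$, this has probability at most $c(\sigma)/(m\tau)$ by~\eqref{eq.packing}. The costs of these states sum to $2w^*(V)$.
\end{proof}

In particular, a spider exists if some $w^*$ covers $\Ffam$. Otherwise the lemma would give $m\tau\leq 2w^*(V)$ for every $\tau>0$.

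\section{Charging argument on uncrossable biset families}\label{sec.charging}

We now ignore the penalties and analyze the greedy algorithm. Besides a cover, it returns a distribution that certifies the quality of the cover.

\begin{theorem}\label{thm.greedy}
Suppose that $\Vfam^D$ is non-empty and is covered by some weight function. One can compute in polynomial time a weight function $w$ covering $\Vfam^D$ and a distribution $\mu$ on $\Vfam^D$ such that every $w^*\colon V\to W$ satisfies
\[
 w(V)\cdot\mu(w^*)\leq 4(\gamma+1)H(2d)\,w^*(V).
\]
\end{theorem}
\begin{proof}
Start with $w=0$. In iteration $l=1,2,\ldots$, let $\Ffam^l$ consist of the members of $\Vfam^D$ that $w$ does not cover, and stop if it is empty. Otherwise, find a spider of minimum density for $\Ffam^l$, and raise $w$ just enough to pay for all states of its legs. This increases $w(V)$ by at most the cost of the spider. Some leg takes at least one step: the leg of a single foot ends at an outer state, and two min-cores contain no common inner state. The first step of this leg activates a new edge, since that edge covers the foot. So there are at most $|E|$ iterations.

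Let $m_l$ be the number of min-cores in iteration $l$, let $\tau_l$ be the density of the chosen spider, and let $\lambda=\max_l m_l\tau_l$. We will show that
\begin{equation}\label{eq.total}
 w(V)\leq 2(\gamma+1)H(2d)\,\lambda.
\end{equation}
The theorem then follows by applying Lemma~\ref{lem.ball} to an iteration that attains $\lambda$. If $\lambda=0$, any $\mu$ will do.

\emph{Chains.} Each min-core of $\Ffam^{l+1}$ includes a min-core of $\Ffam^l$. Choose one as its predecessor. If the spider of iteration $l$ has a single foot $\hat C$, never choose $\hat C$. This is possible by Lemma~\ref{lem.leg}: a member of $\Ffam^{l+1}$ that includes $\hat C$ has an exit of $\hat C$ in its outer part, so it includes another min-core of $\Ffam^l$.

Distinct min-cores of $\Ffam^{l+1}$ have distinct predecessors by Lemma~\ref{lem.basic}(ii). Thus the min-cores of all iterations form $m_1\leq 2d$ chains, each starting in iteration~1 and non-decreasing under inclusion. Number the chains from longest to shortest, so that those present in iteration $l$ are $1,\ldots,m_l$. Let $\hat C_{q,l}$ be the member of chain $q$ in iteration $l$.

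\emph{Charges.} In iteration $l$, charge $2\lambda/q$ to each chain $q$ that supplies a foot of the spider, except that the lowest-numbered of these chains is exempt if there are two or more. At least half of the feet are charged, and $2\lambda/q\geq 2\lambda/m_l\geq 2\tau_l$. Hence the charges are at least the cost of the spider. For~\eqref{eq.total}, it remains to show that each chain is charged at most $\gamma+1$ times.

Let $L$ be the last iteration in which chain $q$ is present, and suppose that it is charged in an iteration $l<L$. The spider of iteration $l$ has at least two feet, since the chain of a single foot ends at once. So it has a foot in a chain $q'<q$, and this chain is also present in iteration $L$. By Lemma~\ref{lem.leg}, both $\hat C_{q,L}$ and $\hat C_{q',L}$ contain the head. As they are strongly disjoint, the head is an outer state $(h,j)^+$ with $h\in\Gamma(\hat C_{q,L})$.

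Moreover, $h\notin C^+_{q,l}$ by the rule for step~(a), while $h\in C^+_{q,l+1}$ by Lemma~\ref{lem.leg}. So $h$ determines $l$. Therefore chain $q$ is charged at most $|\Gamma(\hat C_{q,L})|\leq\gamma$ times before iteration $L$, and at most once in iteration $L$.
\end{proof}

\section{Algorithm}\label{sec.algorithm}

We can now prove the main theorem.

\begin{theorem}\label{thm.main}
Consider the prize-collecting biset covering problem in which $\bigcup_{i\in D}\Vfam_i$ is uncrossable for every $D\subseteq[d]$. A deterministic polynomial-time algorithm finds $w\colon V\to W$ such that every $w^*\colon V\to W$ satisfies
\[
 w(V)+\pi(w)\leq 8(\gamma+1)H(2d)\,w^*(V)+2\pi(w^*).
\]
In particular, its approximation factor is $O(\gamma'\log d)$, and hence $O(\gamma'\log(\gamma' d))$.
\end{theorem}
\begin{proof}
A pair that is unsatisfied when all nodes have weight $\max W$ is unsatisfied by every solution. We delete such pairs. Set $p_i=\pi_i$ for the remaining ones, and repeat the following round.

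\begin{description}\setlength{\itemsep}{0pt}
\item[Step 1:] Let $D=\{i\colon p_i>0\}$. If $\Vfam^D$ is empty, record the solution $w=0$ and stop.
\item[Step 2:] Compute $w$ and $\mu$ by Theorem~\ref{thm.greedy}, and record $w$. Assign each biset in the support of $\mu$ to one pair in $D$ that it separates. Let $\mu_i$ be the probability assigned to pair $i$.
\item[Step 3:] Let $\varepsilon=\min\{p_i/\mu_i\colon\mu_i>0\}$, and decrease each $p_i$ by $\varepsilon\mu_i$.
\end{description}

Output the recorded solution that minimizes $w(V)+\pi(w)$. Step~3 removes a pair from $D$, so there are at most $d+1$ rounds. The numbers stay of polynomial length, because $\mu$ depends only on $D$, so each round multiplies a common denominator of the $p_i$ by one integer of polynomial length.

Fix $w^*$, and let $D^*$ be the set of pairs it satisfies. Consider the first round in which $\sum_{i\in D^*}\mu_i\geq 1/2$, or the final round if there is none. Let $w$ be the solution recorded in this round. In the former case $\mu(w^*)\geq 1/2$ and Theorem~\ref{thm.greedy} applies, and in the latter case $w=0$. Either way,
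\[
 w(V)\leq 8(\gamma+1)H(2d)\,w^*(V).
\]
Let $p$ have its value at the start of this round. The solution $w$ satisfies every pair with $p_i>0$. In each earlier round, more than half of the total decrease of $p$ fell on pairs outside $D^*$. Therefore
\[
 \pi(w)\leq\sum_i(\pi_i-p_i)\leq 2\sum_{i\notin D^*}(\pi_i-p_i)\leq 2\pi(w^*).\qedhere
\]
\end{proof}

The passage to connectivity requirements is standard~\cite{FJW,N12,F}. We include it for completeness.

\begin{corollary}\label{cor.pcnap}
The PCNAP can be approximated within $8kH(2d)$ for edge-connectivity, and within $8kk'H(2d)$ for element-connectivity, where $k'=\min\{k,|V|\}$.
\end{corollary}
\begin{proof}
Take an augmentation instance with target $\kappa\leq k$. Let $Q$ be $V$ for edge-connectivity, and the set of terminals for element-connectivity. Let $g(\hat X)$ be $|\Gamma(\hat X)|$ plus the number of edges of $E_0$ covering $\hat X$. By Menger's theorem, the connectivity of a pair in $(V,E_0)$ is the minimum of $g$ over the bisets that separate it and whose boundaries avoid $Q$. So the instance is the covering problem for
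\[
 \Vfam=\{\hat X\colon X\neq\emptyset,\ \Gamma(\hat X)\cap Q=\emptyset,\ g(\hat X)=\kappa-1\}.
\]
Here $\gamma=0$ for edge-connectivity and $\gamma\leq k'-1$ for element-connectivity. The minimal bisets required in Section~\ref{sec.biset} are minimal minimum cuts, which a maximum flow computation finds.

To check uncrossability, let $\hat X,\hat Y\in\Vfam^D$. Every terminal lies in exactly one cell of the array
\[
 \begin{pmatrix} X\cap Y & X\setminus Y^+\\ Y\setminus X^+ & V\setminus(X^+\cup Y^+)\end{pmatrix}.
\]
Mark a cell if it contains exactly one node of some pair in $D$. Each row and each column has a marked cell, so both cells of one diagonal are marked. Accordingly, $\hat X\cap\hat Y$ and $\hat X\cup\hat Y$, or else $\hat X\setminus\hat Y$ and $\hat Y\setminus\hat X$, both separate pairs in $D$. Their boundaries avoid $Q$, so $g\geq\kappa-1$ on both. Counting the contribution of each node and edge shows that their $g$-values sum to at most $g(\hat X)+g(\hat Y)=2(\kappa-1)$. Hence both are in $\Vfam^D$. Theorems~\ref{thm.augmentation} and~\ref{thm.main} now give the claim.
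\end{proof}

The bounds for node-connectivity in~\cite[Corollary~2]{F} are deduced there from the covering theorem and known decompositions of the requirements. Theorem~\ref{thm.main} can take the place of the covering theorem in that deduction, which we do not repeat.

\section{Conclusion}\label{sec.conclusion}

Fukunaga's theorem follows from the greedy spider algorithm, a ball of random radius, a count of boundary nodes, and a local-ratio step on the penalties. For edge- and element-connectivity, the only subroutines are shortest paths and maximum flows. This gives the combinatorial algorithm for the PCNAP asked for in the conclusion of~\cite{F}.

The parameter $\gamma$ enters the proof only as a bound on the number of charges to a chain. Our argument leaves open whether the resulting extra factor $k$ can be avoided for element-connectivity.

\begin{thebibliography}{99}\small

\bibitem{AGHJM}
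A.~Ahmadi, I.~Gholami, M.~Hajiaghayi, P.~Jabbarzade, and M.~Mahdavi.
2-approximation for prize-collecting Steiner forest.
\emph{J. ACM} 72(2), 2025.

\bibitem{BBFR}
R.~Bar-Yehuda, K.~Bendel, A.~Freund, and D.~Rawitz.
Local ratio: a unified framework for approximation algorithms.
\emph{ACM Comput. Surv.} 36(4), 2004.

\bibitem{BHL}
M.~Bateni, M.~Hajiaghayi, and V.~Liaghat.
Improved approximation algorithms for (budgeted) node-weighted Steiner problems.
In \emph{ICALP}, 2013. arXiv:1304.7530.

\bibitem{B}
G.~Birkhoff.
Rings of sets.
\emph{Duke Math. J.} 3(3), 1937.

\bibitem{CEV}
C.~Chekuri, A.~Ene, and A.~Vakilian.
Prize-collecting survivable network design in node-weighted graphs.
In \emph{APPROX}, 2012.

\bibitem{FJW}
L.~Fleischer, K.~Jain, and D.~P. Williamson.
Iterative rounding 2-approximation algorithms for minimum-cost vertex connectivity problems.
\emph{J. Comput. Syst. Sci.} 72(5), 2006.

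\bibitem{F}
T.~Fukunaga.
Spider covers for prize-collecting network activation problem.
\emph{ACM Trans. Algorithms} 13(4), 2017. Our numbering follows arXiv:1310.5422.

\bibitem{GMNS}
S.~Guha, A.~Moss, J.~Naor, and B.~Schieber.
Efficient recovery from power outage.
In \emph{STOC}, 1999.

\bibitem{G}
S.~Gutner.
Elementary approximation algorithms for prize collecting Steiner tree problems.
\emph{Inf. Process. Lett.} 107(1), 2008.

\bibitem{KR}
P.~Klein and R.~Ravi.
A nearly best-possible approximation algorithm for node-weighted Steiner trees.
\emph{J. Algorithms} 19(1), 1995.

\bibitem{N10}
Z.~Nutov.
Approximating Steiner networks with node-weights.
\emph{SIAM J. Comput.} 39(7), 2010.

\bibitem{N12}
Z.~Nutov.
Approximating minimum-cost connectivity problems via uncrossable bifamilies.
\emph{ACM Trans. Algorithms} 9(1), 2012.

\bibitem{N13}
Z.~Nutov.
Survivable network activation problems.
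\emph{Theor. Comput. Sci.} 514, 2013.

\bibitem{N18}
Z.~Nutov.
Erratum: Approximating minimum-cost connectivity problems via uncrossable bifamilies.
\emph{ACM Trans. Algorithms} 14(3), 2018.

\bibitem{P}
D.~Panigrahi.
Survivable network design problems in wireless networks.
In \emph{SODA}, 2011.

\bibitem{V}
A.~Vakilian.
\emph{Node-weighted prize-collecting survivable network design problems}.
Master's thesis, University of Illinois at Urbana-Champaign, 2013.

\end{thebibliography}

\end{document}
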